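\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{definicao}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}
\newtheorem{ex}[teo]{Example}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\tub}{\mathrm{Tub}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title{Transnormal Systems and the Slice Theorem\footnote{Mathematics Subject Classification: 53C12, 57R30. Key words: transnormal systems, singular Riemannian foliations, sections, isoparametric submanifolds, Laplacian algebras.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transnormal system is a partition of a Riemannian manifold into submanifolds such that a geodesic normal to one of them is normal to all those it meets. The definition of a singular Riemannian foliation adds a second axiom: the leaves are spanned by smooth vector fields. Whether this axiom is redundant is an open question.

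We prove that it is redundant for systems with sections, and more generally wherever the transverse curvature is locally bounded. This curvature bound is necessary and sufficient for the slices to be isoparametric. For an arbitrary transnormal system, with leaves not necessarily closed, we prove equifocality, the second axiom with Lipschitz vector fields, and a bi-Lipschitz slice theorem. We also obtain smoothness for all systems with closed leaves in dimension at most seven.
\end{abstract}

\section{Introduction}

This section recalls the notion of a transnormal system, reviews what is known about it, and states our main results (Theorems \ref{general}, \ref{sections}, \ref{slice} and \ref{closed}). They remove the smoothness axiom from the equifocality theorem and the slice theorem of M.~Alexandrino \cite{A1}.

\begin{definicao}[Bolton \cite{Bo}, Molino \cite{Mo}]
Let $M$ be a connected smooth Riemannian manifold, and let $\F$ be a partition of $M$ into connected, injectively immersed smooth submanifolds, the \emph{leaves}. We call $\F$ a \emph{transnormal system} if
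\begin{enumerate}
\item[1)] a geodesic that is normal to a leaf at one point is normal to the leaves at all of its points.
\end{enumerate}
We call $\F$ a \emph{singular Riemannian foliation} if in addition
\begin{enumerate}
\item[2)] every vector tangent to a leaf is a value of a smooth vector field that is tangent to all leaves.
\end{enumerate}
\end{definicao}

We do not assume that $M$ is complete or that the leaves are closed. Vectors tangent to the leaves are called \emph{vertical}, and vectors normal to them \emph{horizontal}. A point is \emph{regular} if the tangent spaces $T_x\F$ of the leaves form a smooth subbundle near it. On the set $M_\reg$ of regular points $\F$ is an ordinary Riemannian foliation. The sectional curvature of its local quotients is the \emph{transverse curvature}. A normal field along a regular leaf is \emph{basic} if it projects to a constant vector in the local quotients.

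\begin{definicao}
A transnormal system is \emph{polar} if its horizontal distribution is integrable on $M_\reg$.
\end{definicao}

A system with sections in the sense of \cite{A1} is polar. For singular Riemannian foliations of complete manifolds the converse also holds \cite{A2}. In a polar system the basic fields are the parallel normal fields.

Alexandrino \cite{A1} proved that a singular Riemannian foliation with sections has locally equifocal regular leaves, and that its slices are diffeomorphic to isoparametric foliations. Alexandrino and T\"oben \cite{AT} extended equifocality to all singular Riemannian foliations. Lytchak and Thorbergsson \cite{LT} showed that the slices of such a foliation are isoparametric exactly where the transverse curvature is locally bounded. Mendes and Radeschi \cite{MR1} gave a smooth model for the tube around a closed leaf. All of these results assume axiom 2).

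Less is known without that axiom. For closed leaves, Mendes and Radeschi \cite{MR2} proved equifocality and constructed the system induced on a slice, and Lytchak and Wilking \cite{LW} proved equifocality under weaker regularity assumptions. Whether 1) implies 2) is listed as open in \cite{MR2} and in \cite[Question 1.9]{LW}. A positive answer would contain Molino's conjecture on leaf closures, which was proved in \cite{AR2}. Lytchak and Wilking also expect the theory of polar foliations to survive without 2). They ask whether orbifold points can be recognized infinitesimally, and what remains true for non-closed leaves \cite[\S1.5.2, Questions 1.12 and 1.13]{LW}. We address these questions for smooth leaves.

Let $P$ be a small plaque through $p$. We shall see that $\F$ induces on each normal space $\nu_qP$, through the exponential map, a transnormal system $\F_q$ for the Euclidean metric. We call it the \emph{slice system} at $q$. Our first result needs no further hypothesis.

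\medskip
\noindent\textbf{Theorem \ref{general}.} \emph{Every transnormal system is equifocal, and satisfies axiom 2) with Lipschitz vector fields that are smooth on $M_\reg$. Near each point $p$ it is bi-Lipschitz equivalent to $P\times\F_p$.}

\medskip
\noindent\textbf{Theorem \ref{sections}.} \emph{Every polar transnormal system is a singular Riemannian foliation. Its slice systems are isoparametric, and normal parallel transport along a leaf carries them into each other.}

\medskip
\noindent\textbf{Theorem \ref{slice} (slice theorem).} \emph{For a point $p$ of a transnormal system $\F$ the following are equivalent.
\begin{enumerate}
\item[a)] The transverse curvature is bounded on the regular points near $p$.
\item[b)] $\F_p$ is an isoparametric foliation.
\item[c)] Near $p$, $\F$ is a singular Riemannian foliation, diffeomorphic to the product of $P$ with an isoparametric foliation, and its local quotient is a Riemannian orbifold.
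\end{enumerate}}

In particular 1) implies 2) in codimension at most two. The same method reaches some systems of unbounded transverse curvature.

\medskip
\noindent\textbf{Theorem \ref{closed}.} \emph{A transnormal system with closed embedded leaves is a singular Riemannian foliation if its slice systems are homogeneous, or if its leaves have dimension at most $4$, or if $\dim M\le7$.}
\medskip

We do not prove that 1) implies 2) in general. For closed leaves we reduce this to a statement about harmonic polynomials (Remark \ref{open}), which we prove in low degrees. As a by-product we obtain, without their classification, the finiteness up to congruence of the isoparametric families of hypersurfaces with four principal curvatures in a given sphere.

Several tools are borrowed. The homotheties and the blow-up of the metric are Molino's \cite{Mo}, and their use for curvature follows \cite{LT}. Isotropic spaces of Jacobi fields are used as in \cite{Wi,LT,MR2}. Lemma \ref{curv} adapts an argument of Alexandrino and Radeschi \cite{AR1}, and minimal vectors are due to Kempf and Ness \cite{KN}.

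The plan is as follows. Section 2 contains the local theory and the proofs of Theorems \ref{general} and \ref{sections}. In Section 3 we study how the slice systems vary along a leaf, and prove Theorems \ref{slice} and \ref{closed}. Section 4 gives two examples that mark the limits of the arguments.

\section{Proof of the main results}

Throughout, $\F$ is a transnormal system on $M$. We write $H_x=(T_x\F)^\perp$ and $\Hh=\bigcup_xH_x$. Under $TM\cong T^*M$ the set $\Hh$ is the annihilator of $T\F$, and axiom 1) says that it is invariant under the geodesic flow.

A \emph{plaque} is a relatively compact open ball in a leaf. A plaque $P$ has a tubular neighborhood $\tub(P)$, the diffeomorphic image of the normal vectors of length less than some $\epsilon$. On it we have the smooth function $f_P(\exp v)=|v|^2$, whose zero set is $P$. By the Gauss lemma and axiom 1), the gradient of $f_P$ is horizontal.

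\begin{lema}\label{curves}
\begin{enumerate}
\item[a)] A $C^1$ curve with vertical velocity is a curve in one leaf. If it is defined on $[0,1)$ and has a limit in $M$, then it converges in that leaf.
\item[b)] Let $\phi:N\to M$ be smooth and let $X$ be a smooth vector field on $N$. If $d\phi(X)$ is vertical on a dense set, then it is vertical everywhere.
\item[c)] Let $C$ be a closed union of leaves. The distance to $C$ is constant along every vertical curve at whose points it is realized by geodesics.
\end{enumerate}
\end{lema}

\begin{proof}
a) The function $f_P$ is constant along vertical curves in $\tub(P)$. Apply this to a plaque through a point of the curve, or through its limit.

b) Let $P$ be a plaque through $\phi(y)$. By continuity $X(f_P\circ\phi)=0$ near $y$. So $\phi$ maps the integral curve through $y$ locally into $P$.

c) A shortest geodesic to $C$ is normal to the leaf through its endpoint, hence horizontal. By the first variation formula, the distance to $C$ along the curve has derivative zero wherever it is differentiable. It is also Lipschitz.
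\end{proof}

\begin{prop}\label{dense}
$M_\reg$ is dense in $M$.
\end{prop}

\begin{proof}
Choose a plaque $P_x$ and a tube for every $x$. By Baire's theorem, any open set contains a ball $B$ with a dense subset $D$ such that $B\subset\tub(P_x)$ for all $x\in D$.

Among the smooth functions on $B$ with horizontal gradient, choose $\sigma_1,\dots,\sigma_m$ with differentials independent at some point and with $m$ maximal. Shrink $B$ so that $\sigma=(\sigma_1,\dots,\sigma_m)$ is a submersion with connected fibers. Then $T\F\subset\ker d\sigma$. For $x\in D\cap B$, the maximality of $m$ makes $f_{P_x}$ constant on the fibers. So the fiber through $x$ lies in $P_x$, and $T\F=\ker d\sigma$ along it.

Suppose that $T_z\F\ne\ker d\sigma_z$ for some $z\in B$. The small vectors $\xi\in H_z$ whose geodesic $\gamma_\xi$ is not normal to $\ker d\sigma$ at time $1$ form a nonempty open set. The map $\sigma\circ\exp_z:H_z\to\R^m$ is a submersion near $0$. Hence one of these geodesics ends on the fiber through a point of $D$. This contradicts axiom 1). Thus $B\subset M_\reg$.
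\end{proof}

Let $\gamma$ be a horizontal geodesic with $\gamma(0)$ regular. Extend $\gamma'(0)$ to a basic field $\xi$ along a plaque. Let $W$ be the space of Jacobi fields of the variation $\exp_y(t\xi(y))$, and put $W(t)=\{J(t):J\in W\}$. Let $\Lambda_t$ be the space of Jacobi fields of variations of $\gamma$ through geodesics normal at time $t$ to the leaf of $\gamma(t)$.

\begin{prop}\label{jacobi}
For every $t$ we have $W\subset\Lambda_t$ and $T_{\gamma(t)}\F=W(t)$. If $\dim W(t)=\dim W$, which holds for all but isolated $t$, then $\gamma(t)$ is regular.
\end{prop}

\begin{proof}
Put $n=\dim M$ and $k=\dim W$. Identify the tangent space of $TM$ at $\gamma'(0)$ with the symplectic space of all Jacobi fields along $\gamma$. Near $\gamma'(0)$ the set $\Hh$ is a submanifold, given by $p_x=0$ in foliated coordinates $(x,y,p_x,p_y)$. So the symplectic complement of its tangent space $\mathcal J$ is spanned by the vectors $\partial/\partial x_i$, that is, it equals $W$.

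By axiom 1), $\Lambda_t\subset\mathcal J$. Since $\Lambda_t$ is Lagrangian, $W\subset\Lambda_t$. Therefore $W(t)\subset T_{\gamma(t)}\F$, and the space
\[W'(t):=\{J'(t):J\in W,\ J(t)=0\}\]
lies in $H_{\gamma(t)}$.

Fix $t_0$. Take a basis of $W$ that contains a basis of the fields vanishing at $t_0$, and divide the latter by $t-t_0$. This shows that
\begin{equation}\label{limit}
W(t)\longrightarrow W(t_0)\oplus W'(t_0)\qquad(t\to t_0,\ t\neq t_0).
\end{equation}
It also shows that the volume spanned at time $t$ by a basis of $W$ vanishes at $t_0$ exactly to the order $k-\dim W(t_0)$. In particular $\dim W(t)=k$ except at isolated times.

Suppose that $\dim W(t)=k$. A vector $w$ is orthogonal to $\mathcal J(t)$ only if the Jacobi field with $J(t)=0$ and $J'(t)=w$ belongs to $W$. So the map $e:\Hh\to M$, $e(\zeta)=\exp(t\zeta)$, is a submersion at $\gamma'(0)$. The geodesic flow embeds its fiber, which has dimension $n-k$, into $H_{\gamma(t)}$. Hence $T_{\gamma(t)}\F=W(t)$. The same holds for all nearby horizontal geodesics, and a local section of $e$ shows that $T\F$ is smooth near $\gamma(t)$.

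Finally let $t_0$ be arbitrary, and let $w$ be a small vector orthogonal to $W(t_0)\oplus W'(t_0)$. By (\ref{limit}), $\gamma'(t_0)+w$ is a limit of horizontal vectors at the points $\gamma(t)$. Flowing back, we find that the geodesic with velocity $\gamma'(t_0)+w$ at time $t_0$ is a limit of horizontal geodesics and is in $M_\reg$ at time $0$. Over $M_\reg$ the set $\Hh$ is closed, so $w$ is horizontal. Together with $W'(t_0)\subset H_{\gamma(t_0)}$ this gives $W(t_0)^\perp\subset H_{\gamma(t_0)}$.
\end{proof}

From now on $k$ denotes the maximal dimension of the leaves.

\begin{prop}\label{closure}
$M_\reg$ is the union of the leaves of dimension $k$. Every point lies on a horizontal geodesic that meets $M_\reg$. The set $\Hh$ is the closure of $\Hh|_{M_\reg}$.
\end{prop}

\begin{proof}
Let $M_0$ be the union of the leaves of dimension $k$.

\emph{Step 1: $M_0\subset M_\reg$.} Let $L$ be a leaf of dimension $k$. By Proposition \ref{dense}, applied in a tube, a dense set of points of $L$ lie on normal geodesics that meet $M_\reg$. By Proposition \ref{jacobi} these points are regular. It therefore suffices to take a smooth path $c:[0,1]\to P$ in a plaque of $L$, with $c([0,1))\subset M_\reg$, and to show that $x=c(1)$ is regular.

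Let $\xi_i(s)$ be an orthonormal basic frame along $c|_{[0,1)}$. The transverse curvatures of the planes $\xi_i\wedge\xi_j$ do not depend on $s$. By O'Neill's formula the O'Neill tensor is bounded along $c$. It gives the normal derivatives of basic fields, so these are bounded as well. In particular the $\xi_i(s)$ converge as $s\to1$.

Fix a small $\delta>0$. By Proposition \ref{jacobi} the curve $\exp(\delta\xi_i(s))$ is vertical. Along it, the tangent spaces of its leaf, read in $\nu P$, are graphs of bounded slope over $TP$. By Lemma \ref{curves}~a), near the endpoint this leaf is the graph of a smooth section $\delta\zeta_i$ of $\nu P$, defined around $x$, with $\zeta_i(x)=\lim\xi_i(s)$.

By Proposition \ref{jacobi} again, $\zeta_i$ is basic at the regular points of $P$. So for small constants $a_i$ the graph of $\sum a_i\zeta_i$ is vertical over a dense set, and hence everywhere by Lemma \ref{curves}~b). These graphs have the maximal dimension $k$ and foliate a neighborhood of $x$. Thus $x$ is regular.

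\emph{Step 2.} By Step 1, $\Sigma=M\setminus M_0$ is a closed union of leaves. Let $x\in\Sigma\cap\overline{M_0}$, and choose $\delta$ so that the closed ball of radius $10\delta$ about $x$ is compact. Take $y\in M_0\cap B_\delta(x)$. Let $L$ be the component through $y$ of the part of its leaf in $B_{4\delta}(x)$, and let $C=\overline L$.

By Lemma \ref{curves}~c) the distance to $\Sigma$ is a positive constant on $L$. So $C$ is a compact subset of $M_0$, and inside $B_{4\delta}(x)$ it is locally a union of plaques. For $z\in B_\delta(x)$, a shortest geodesic from $z$ to $C$ ends in $B_{3\delta}(x)$ and is therefore horizontal. By Proposition \ref{jacobi}, $z\in\overline{M_0}$. Hence $\overline{M_0}$ is open, so it equals $M$, and $M_\reg=M_0$. This proves the first two assertions.

Now let $x_j\to x$ be regular points with $H_{x_j}\to H_\infty$. There are $\xi_j\in H_{x_j}$ with $|\xi_j|\le2\delta$ and $\exp\xi_j\in C$. A limit $\xi\in H_\infty$ satisfies $\exp\xi\in M_\reg$. So the geodesic of every $\zeta\in H_\infty$ near $\xi$ is a limit of horizontal geodesics and meets $M_\reg$. It is therefore horizontal, and by linearity $H_\infty\subset H_x$. Thus $\Hh$ contains the closure of $\Hh|_{M_\reg}$.

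Conversely, every normal vector of a plaque is a limit of normal vectors whose geodesics meet $M_\reg$. These geodesics are regular at arbitrarily small times.
\end{proof}

Fix a plaque $P$ through $p$, of dimension $l$. By the exponential map and an orthonormal normal frame, identify $\tub(P)$ with $\{|v|<\epsilon\}\subset P\times V$, where $V=\nu_pP$. Write covectors as $(q,v,\alpha,w)$, with $\alpha\in T_q^*P$ and $w\in V$. Put $h_\lambda(q,v)=(q,\lambda v)$ for $\lambda>0$, and let $g$ be the metric of $M$.

\begin{prop}\label{model}
\begin{enumerate}
\item[a)] The maps $h_\lambda$ preserve $T\F$. Hence $\F|_{\tub(P)}$ extends to a partition of $P\times V$, still denoted by $\F$, that is invariant under all $h_\lambda$.
\item[b)] If $(q,v,\alpha,w)\in\Hh$ and $ad-bc=1$, then $(q,av+bw,\alpha,cv+dw)\in\Hh$.
\item[c)] The leaves are transverse to the fibers $\{q\}\times V$. The components of their intersections with this fiber form a transnormal system $\F_q$ on the Euclidean space $V$, with leaves contained in spheres about $0$.
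\item[d)] On the regular part, the transverse metrics of $\lambda^{-2}h_\lambda^*g$ converge smoothly, as $\lambda\to0$, to a transverse metric $g_0$ of $\F$. For every $q$, $g_0$ induces the Euclidean transverse metric of $\F_q$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(q,v)$ be regular, and let $W$ belong to the geodesic $t\mapsto(q,tv)$. Its elements are Jacobi fields of variations normal to $P$, so $dh_\lambda J(1)=J(\lambda)$. By Proposition \ref{jacobi}, $h_\lambda$ preserves $M_\reg$ and $T\F|_{M_\reg}$. Proposition \ref{closure} now gives a).

Let $E$ be the Hamiltonian of the geodesic flow of $g$. That of $\lambda^{-2}h_\lambda^*g$ is
\[E_\lambda(q,v,\alpha,w)=E(q,\lambda v,\lambda\alpha,w).\]
As $\lambda\to0$ it converges smoothly on compact sets to $E_0=\frac12|w|^2$. The closed set $\Hh$ is invariant under the flow of each $E_\lambda$. Hence it is invariant under the flow
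\begin{equation}\label{flow}
(q,v,\alpha,w)\longmapsto(q,v+tw,\alpha,w)
\end{equation}
of $E_0$. Since $|v|^2$ is constant on the leaves, $(q,v,0,v)\in\Hh$. So $\Hh$ is also invariant under $w\mapsto w+tv$. These two groups generate $SL(2,\R)$, which proves b).

If $(q,v,\alpha,0)\in\Hh$, then $(q,0,\alpha,0)\in\Hh$ by a) and closedness, and so $\alpha=0$. This is transversality. The normal space of $\F_q$ at $v$ consists of those $w$ for which $(q,v,\alpha,w)\in\Hh$ for some $\alpha$. So c) follows from (\ref{flow}).

The transverse cometric of $\lambda^{-2}h_\lambda^*g$ is the restriction of $2E_\lambda$ to $\Hh$. It converges to $|w|^2$, which is positive definite on $\Hh$ by c). This proves d).
\end{proof}

Every fiber contains regular points by Proposition \ref{closure}. So the regular points of $\F_q$ are the regular points of $\F$ in that fiber.

\begin{prop}\label{split}
After shrinking $P$, the frame can be chosen so that there is an orthogonal splitting $V=V_0\oplus V_1$ with the following properties. Each leaf has constant $V_0$-component, $\F$ is invariant under translations by $V_0$, and the leaves of dimension $l$ are exactly the sets $P\times\{v_0\}$ with $v_0\in V_0$. All other leaves have larger dimension. If $p$ is not regular, then $\dim V_1\ge2$.
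\end{prop}

\begin{proof}
Let $V_0(q)$ be the set of point leaves of $\F_q$. By Proposition \ref{model}~b) we have
\begin{equation}\label{swap}
(q,v,\alpha,w)\in\Hh\iff(q,w,\alpha,-v)\in\Hh .
\end{equation}
So $V_0(q)$ is the intersection of all normal spaces of $\F_q$, and it is a linear subspace. For $v\in V_0(q)$ and $w\in V$, the unique $\alpha=\alpha_q(v,w)$ with $(q,v,\alpha,w)\in\Hh$ is linear in $w$. By (\ref{swap}) it is also linear in $v$.

Since $\Hh$ is closed, the dimension of the leaves is lower semicontinuous, and so $\dim V_0(q)$ is upper semicontinuous. The leaves through an orthonormal basis of $V_0(p)$ are locally graphs of smooth maps $s_i(q)\in V_0(q)$. These maps therefore give a basis of $V_0(q)$ for $q$ near $p$.

The graph of a map $s(q)\in V_0(q)$ is vertical if and only if $\alpha_q(s,w)+\langle ds,w\rangle=0$ for all $w$. This condition is linear in $s$. So all constant combinations of the $s_i$ have vertical graphs, and hence constant length. The $s_i$ are thus orthonormal, and we include them in the frame.

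Now $V_0=V_0(q)$ is constant, and $(q,v_0,0,w)\in\Hh$ for all $v_0\in V_0$ and $w\in V$. By (\ref{swap}), $(q,v,0,v_0)\in\Hh$ for all $v$. So the $V_0$-component is constant on leaves. Adding these covectors to the right side of (\ref{swap}) gives the invariance under translations.

If $p$ is not regular, then $V_1\ne0$, and the spheres of $V_1$ contain leaves of positive dimension. So $\dim V_1\geq 2$.
\end{proof}

\begin{teo}\label{general}
Let $\F$ be a transnormal system on a Riemannian manifold $M$.
\begin{enumerate}
\item[a)] Let $\xi$ be a basic field along a regular plaque. Then the map $x\mapsto\exp_x\xi(x)$, if defined, is a submersion onto an open subset of a leaf. Every point of $M$ is in the image of such a map.
\item[b)] Every vertical vector is a value of a vertical Lipschitz vector field that is smooth on $M_\reg$.
\item[c)] For $P$ small enough there is a homeomorphism $\Phi(q,v)=(q,\Phi_q(v))$ of $P\times V$ that carries $P\times\F_p$ to $\F$. It commutes with all $h_\lambda$, preserves $|v|$, and satisfies $\Phi_p=\mathrm{id}$. Both $\Phi$ and $\Phi^{-1}$ are locally Lipschitz, and smooth on the regular part.
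\end{enumerate}
\end{teo}

\begin{proof}
Item a) follows from Propositions \ref{jacobi} and \ref{closure} and Lemma \ref{curves}~a).

For b) it suffices to construct the fields locally. We use descending induction on the dimension $l$ of the leaf through $p$. Let $q_1,\dots,q_l$ be coordinates on $P$ centered at $p$. We construct vertical fields $X_j=(\partial_j,\xi_j(q,v))$ on $P\times V$, with $\xi_j$ locally Lipschitz, homogeneous of degree one in $v$, and smooth on the regular part.

Take the splitting of Proposition \ref{split}. If $V_1=0$, put $\xi_j=0$. Otherwise let $S$ be a small sphere about $0$ in $V_1$. The leaves through $\{p\}\times S$ have dimension greater than $l$, and their tangent spaces project onto $T_pP$. By induction, near each point of $\{p\}\times S$ there are $l$ vertical Lipschitz fields, smooth on the regular part, whose projections to $TP$ are independent. Taking linear combinations, we may assume that these projections are the $\partial_j$.

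Glue these fields with a smooth partition of unity and shrink $P$. This defines $\xi_j$ on $P\times S$. Now put
\[\xi_j(q,v_0+\lambda v_1)=\lambda\,\xi_j(q,v_1),\qquad v_0\in V_0,\quad v_1\in S,\quad\lambda\ge0 .\]
This map is locally Lipschitz, and $X_j$ is vertical by Propositions \ref{model}~a) and \ref{split}. This proves b).

For c), let $P$ be a coordinate cube and let $\varphi^j$ be the flow of $X_j$. It preserves $|v|$, so it exists as long as its projection stays in $P$. Put
\[\Phi(q,v)=\varphi^1_{q_1}\circ\dots\circ\varphi^l_{q_l}(p,v).\]
The regularity of $\Phi^{\pm1}$ follows from that of the $X_j$. By Lemma \ref{curves}~a) and uniqueness of integral curves, each $\varphi^j$ restricts to a continuous flow on every leaf. So for a leaf $N$ of $\F_p$ the set $\Phi(P\times N)$ lies in one leaf $L$. Conversely, the $V$-component of $\Phi^{-1}$ maps $L$ continuously to its intersection with the fiber over $p$, and hence into $N$.
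\end{proof}

\begin{teo}\label{sections}
A polar transnormal system $\F$ is a singular Riemannian foliation. Its slice systems are isoparametric foliations, and normal parallel transport along a leaf carries them into each other. In particular, the theorems of \cite{A1} hold without axiom 2).
\end{teo}

\begin{proof}
Let $(q,v)\in\tub(P)$ be regular, and let $W$ belong to the geodesic $t\mapsto(q,tv)$. Given $u\in T_qP$, Proposition \ref{jacobi} provides $J\in W$ with $J(0)=u$. The O'Neill tensor vanishes, so $J'(t)\in W(t)$ at all regular times. By (\ref{limit}),
\[J'(0)\in T_qP\oplus W'(0).\]
Subtracting an element of $W$ that vanishes at $0$, we may assume that $J'(0)$ is tangent to $P$. Then $J(1)$ is the lift of $u$ to $(q,v)$ for the normal connection of $P$. So this lift is vertical.

By Lemma \ref{curves}~b), the lifts of smooth vector fields on $P$ are vertical on all of $\tub(P)$. They are smooth and span $T_pP$. After multiplying by a cut-off function we obtain axiom 2). Using these lifts as the fields $X_j$ above, we see that parallel transport preserves the slice systems.

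The transverse curvature equals the curvature of $M$ on horizontal planes, so it is locally bounded. The transverse curvature of $\lambda^{-2}h_\lambda^*g$ then tends to zero with $\lambda$, and $g_0$ is flat. By O'Neill's formula in $V$, the system $\F_p$ is polar. By the first part of the proof it is a singular Riemannian foliation. So it has sections \cite{A2}, and it is an isoparametric foliation with compact leaves \cite{A1,PT}.
\end{proof}

\section{Holonomy of the slice systems}

Without sections, normal parallel transport need not preserve the slice systems (Example \ref{twist}). We shall show that the maps $\Phi_q$ nevertheless preserve the polynomials that define them. This turns smoothness into a question of algebraic rigidity.

By a \emph{basic covector field} along a regular vertical curve in $P\times V$ we mean a section of $\Hh$ that projects to a constant covector in the local quotients. These sections are the characteristic curves of $\Hh$.

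\begin{lema}\label{curv}
Let $(q(s),v(s),\alpha(s),w(s))$ be a basic covector field. Then the curve $s\mapsto(q(s),v(s)+tw(s))$ is vertical for every $t$. Moreover, the eigenvalues of the Euclidean shape operator $S_s$ of the leaf of $\F_{q(s)}$ at $v(s)$ in the direction $w(s)$ do not depend on $s$.
\end{lema}

\begin{proof}
The flow (\ref{flow}) is symplectic and preserves $\Hh$. So it preserves characteristic directions wherever the image point is regular. For each $s$ this is the case for all but isolated $t$, by Proposition \ref{jacobi} applied to $\F_{q(s)}$. The first assertion now follows from Lemma \ref{curves}~b).

Trivialize the normal bundle of the leaf of $\F_{q(s)}$ near $v(s)$ by basic fields. The Jacobian of its normal exponential map at $tw(s)$ is $j_s(t)=\det(I-tS_s)$. When $v(s)+tw(s)$ is regular, the differential maps the tangent space of this leaf to that of the new leaf. Hence
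\[|j_s(t)|=a_s(t)\,b_s(t).\]
Here $a_s(t)$ is the Jacobian of the map between the leaves, and $b_s(t)$ is the Jacobian of the induced map from the normal space at $v(s)$ to the local quotient at $v(s)+tw(s)$.

Apply the first assertion to the basic covector fields near $tw(s)$. It shows that the latter map is independent of $s$ up to holonomy. The holonomy preserves $g_0$, so $b_s(t)$ does not depend on $s$.

By the proof of Proposition \ref{jacobi}, the order of vanishing of $a_s$ at any $t_0$ equals the drop in the dimension of the leaf at time $t_0$. This too is independent of $s$. So the polynomials $j_s$ have the same real roots with the same multiplicities. All their roots are real and $j_s(0)=1$, so they coincide.
\end{proof}

Suppose now that $\F_p$ has compact leaves. By Theorem \ref{general}, so has every $\F_q$. These leaves are equidistant by Lemma \ref{curves}~c), so the quotients $V/\F_q$ are metric spaces.

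We use the following result of Mendes and Radeschi \cite[Theorem A and Part 1]{MR2}. \emph{For a transnormal system with compact leaves on the unit sphere of $V$, the graded algebra generated by the homogeneous polynomials that are constant on the leaves is finitely generated, separates the leaves, contains $|v|^2$, and is preserved by the Laplacian $\Delta$.} Let $\A$ be this algebra for $\F_p$. Let $\rho=(\rho_1,\dots,\rho_N)$ be homogeneous generators of positive degrees $d_i$.

\begin{prop}\label{crit}
Suppose that $\F_p$ has compact leaves.
\begin{enumerate}
\item[a)] $\Phi_q$ induces an isometry $V/\F_p\to V/\F_q$.
\item[b)] For $f\in\A$, the function $f^q=f\circ\Phi_q^{-1}$ is a polynomial that depends smoothly on $q$, and $\Delta(f^q)=(\Delta f)^q$.
\item[c)] Suppose that the tuples $\rho^q$, $q\in P$, lie in countably many orbits of $O(V)$. Then, after shrinking $P$, there is a smooth map $\tau:P\to O(V)$ such that $(q,v)\mapsto(q,\tau(q)v)$ carries $P\times\F_p$ to $\F$. In particular axiom 2) holds at $p$.
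\end{enumerate}
\end{prop}

\begin{proof}
a) Let $v$ be a regular point of $\F_p$, and let $v+w$ be a point of another leaf nearest to $v$. Then $w$ is horizontal. Extend it to a basic covector field along the vertical curve $s\mapsto\Phi(sq,v)$. By Lemma \ref{curv} and Proposition \ref{model}~d), the corresponding leaves of $\F_q$ are at distance at most $|w|$. The reverse inequality follows in the same way, and singular leaves are handled by continuity.

b) The function $(q,v)\mapsto f^q(v)$ is locally Lipschitz, constant on leaves, and smooth on the regular part. There its differential is a basic covector field. Up to a mean curvature term, $\Delta f^q$ is the Laplacian of $g_0$ in the local quotient. That term is the trace of the shape operator in the direction $\nabla f^q$. So by Lemma \ref{curv}, $\Delta f^q$ is constant on the regular leaves of $\F$. Thus $\Delta(f^q)=(\Delta f)^q$ on the regular part.

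Let $f$ be homogeneous and harmonic. Then $f^q$ is locally Lipschitz, and harmonic off the singular set of $\F_q$. By Proposition \ref{split}, applied to $\F_q$, this closed set is a countable union of submanifolds of codimension at least two. It is therefore removable. So $f^q$ is a homogeneous harmonic function on $V$, that is, a polynomial.

Since $\A$ is graded, contains $|v|^2$ and is preserved by $\Delta$, every element of $\A$ is a sum of terms $|v|^{2j}f_j$ with $f_j\in\A$ homogeneous and harmonic. So every $f^q$ is a polynomial. Its coefficients are determined linearly by its values at finitely many regular points, and hence are smooth in $q$.

c) Every $O(V)$-invariant polynomial in the coefficients of $\rho^q$ is a continuous function on $P$ with countably many values. So it is constant. Such invariants separate orbits, so all $\rho^q$ lie in the orbit of $\rho$. A local section of $O(V)$ over this orbit gives a smooth $\tau$ with $\rho^q\circ\tau(q)=\rho$. The leaves of $\F$ are the level sets of $(q,v)\mapsto\rho^q(v)$, and c) follows.
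\end{proof}

Give the variable $y_i$ the weight $d_i$. For each monomial $Q(y)$ of weight $e$, choose a polynomial $Q'$ of pure weight $e-2$ with $\Delta Q(\rho)=Q'(\rho)$. By Proposition \ref{crit}~b), every $\rho^q$ is a solution of the system
\begin{equation}\label{system}
\Delta Q(f_1,\dots,f_N)=Q'(f_1,\dots,f_N)\qquad\text{for all monomials }Q,
\end{equation}
in which the unknowns $f_i$ are homogeneous polynomials of degree $d_i$.

\begin{prop}\label{finite}
Suppose that all $d_i$ are at most $2$, except possibly one that is at most $4$. Then the real solutions of a system of the form (\ref{system}) form finitely many orbits of $O(V)$.
\end{prop}

The proof rests on the next lemma. Let $G=O(V\otimes\C)$.

\begin{lema}\label{unstable}
Let $f_1,\dots,f_N$ be homogeneous complex polynomials with degrees as in Proposition \ref{finite}. Suppose that every polynomial in $f_1,\dots,f_N$ is harmonic. Then $0$ lies in the closure of the $G$-orbit of $(f_1,\dots,f_N)$.
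\end{lema}

\begin{proof}
Regard polynomials as symmetric tensors in a real orthonormal basis, with the standard Hermitian norm. The hypothesis is closed and $G$-invariant. So we may replace the tuple by one of least norm in its orbit closure, and we must show that it vanishes.

Put $M(f)_{ij}=\sum_If_{iI}\bar f_{jI}$ and $m(f)=\operatorname{Im}M(f)$. Differentiating the squared norm along $\exp(\sqrt{-1}\,tK)$, with $K$ real and skew, gives
\begin{equation}\label{moment}
\sum_id_i\,m(f_i)=0 .
\end{equation}

Let $f,h$ be two of the polynomials, possibly equal, of degrees $d,e$. Define
\[T_{a,c}=\sum f_{ACI}\,h_{AC'J}\,\bar f_{A'C'I}\,\bar h_{A'CJ}.\]
The sum is over strings of indices with $|A|=|A'|=a$ and $|C|=|C'|=c$. We put $T_{a,c}=0$ if $a+c>\min(d,e)$. Directly from the definition,
\[T_{a,0}\ge0,\qquad T_{0,1}-T_{1,0}=2\langle m(f),m(h)\rangle .\]

For a tensor $X\in S^r\otimes S^s$, the squared norm of its full symmetrization is
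\[\binom{r+s}{r}^{-1}\sum_c\binom rc\binom sc\langle X,X^{(c)}\rangle,\]
where $X^{(c)}$ arises by exchanging $c$ indices between the two factors. We apply this twice.

First, $f$, $h$ and $fh$ are harmonic, so $0=\Delta^a(fh)=2^a\sum_{|A|=a}\partial_Af\,\partial_Ah$ for $a\ge1$. Hence
\begin{equation}\label{rel}
\sum_c\binom{d-a}c\binom{e-a}cT_{a,c}=0\qquad(1\le a\le\min(d,e)).
\end{equation}
Second, the number
\[B(f,h)=\sum_a\binom{d-1}a\binom{e-1}aT_{a,1}\]
is a positive multiple of the squared norm of the polynomial $\sum_i\partial_if\,\partial_i\bar h$. So $B(f,h)\ge0$. For $h=f$ this polynomial equals $|\nabla f|^2$ at real points, so $B(f,f)>0$ unless $f=0$.

We claim that $2\langle m(f),m(h)\rangle\ge B(f,h)$ for all pairs from our tuple. If $\min(d,e)\le2$, then (\ref{rel}) with $a=1$ gives $B(f,h)=T_{0,1}-T_{1,0}$, as required.

Otherwise $h=f$ and $d\in\{3,4\}$. Exchanging the two barred factors shows that $T_{a,c}=T_{a,d-a-c}$.

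For $d=3$, the relations (\ref{rel}) give $T_{1,0}+2T_{1,1}=0$ and $T_{2,1}=0$. Hence
\[B(f,f)=T_{0,1}+4T_{1,1}+T_{2,1}=2|m(f)|^2-T_{1,0}.\]
For $d=4$, they give $T_{1,0}+9T_{1,1}=0$, $T_{2,0}+2T_{2,1}=0$ and $T_{3,1}=0$. Hence
\[B(f,f)=T_{0,1}+9T_{1,1}+9T_{2,1}+T_{3,1}=2|m(f)|^2-\tfrac92T_{2,0}.\]
This proves the claim. Taking the squared norm of (\ref{moment}) now gives $0\ge\sum_id_i^2B(f_i,f_i)$. So all $f_i$ vanish.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
Let $X$ be the set of complex solutions. Let $\widehat X$ be the Zariski closure of
\[\{(\lambda^{d_1}f_1,\dots,\lambda^{d_N}f_N,\lambda):f\in X,\ \lambda\in\C^*\}.\]
It is invariant under $G$, and under an action of $\C^*$ with positive weights. Its points $(f,\lambda)$ satisfy $\Delta Q(f)=\lambda^2Q'(f)$. So Lemma \ref{unstable} applies to the points with $\lambda=0$.

Consequently, on the affine quotient $Y=\widehat X/\!/G$ the function $\lambda$ vanishes only at the image of the origin. Every irreducible component of $Y$ is $\C^*$-invariant and so contains that point. By Krull's principal ideal theorem it has dimension at most one, and $\lambda$ is nonconstant on it unless it is a point. Thus $Y\cap\{\lambda=1\}$ is finite. The real invariants of $O(V)$ are $G$-invariant and separate the real orbits, which finishes the proof.
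\end{proof}

\begin{cor}\label{iso}
Up to congruence, $V$ carries only finitely many isoparametric foliations having $\{0\}$ as a leaf.
\end{cor}

\begin{proof}
Such a foliation is a product of a trivial factor and irreducible ones \cite{PT}. An irreducible factor of codimension one consists of concentric spheres. One of codimension at least three comes from the isotropy representation of a symmetric space \cite{Th}.

In codimension two, the leaves are the level sets of $|v|^2$ and a homogeneous polynomial $F$ of degree $d\in\{1,2,3,4,6\}$ with
\[|\nabla F|^2=d^2|v|^{2d-2},\qquad\Delta F=\tfrac12d^2(m_2-m_1)|v|^{d-2}.\]
Here the multiplicities $m_1,m_2$ are positive integers less than $\dim V$ \cite{Mu}. For fixed $d,m_1,m_2$, the pairs $(|v|^2,F)$ solve one and the same system (\ref{system}). So Proposition \ref{finite} settles the case $d\le4$. For $d=6$ there are just two families, both homogeneous \cite{Ab,DN,Mi}.
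\end{proof}

\begin{prop}\label{cases}
Suppose that $\F_p$ has compact leaves. The hypothesis of Proposition \ref{crit}~c) holds in each of the following cases:
\begin{enumerate}
\item[1)] $\F_p$ is isoparametric;
\item[2)] every $\F_q$, $q\in P$, consists of the orbits of a closed subgroup of $O(V)$;
\item[3)] $\A$ is generated by polynomials of degree at most $2$ together with at most one polynomial of degree $3$ or $4$.
\end{enumerate}
\end{prop}

\begin{proof}
Case 3) is Proposition \ref{finite}.

In case 1) the metric $g_0$ is flat. So every $\F_q$ is polar, and hence isoparametric as in the proof of Theorem \ref{sections}. Thus in cases 1) and 2) each $\F_q$ is congruent to a member $\mathcal G$ of a countable list. In case 1) this is Corollary \ref{iso}. In case 2) it holds because $O(V)$ has countably many conjugacy classes of closed subgroups.

Let $\Gamma$ be the group of isometries of $V/\mathcal G$ that fix the origin. It has finitely many components, and every element of its identity component is induced by an element of $O(V)$. Indeed, in case 1) the quotient is the product of the trivial factor $V_0$ with a Weyl chamber, so $\Gamma$ is $O(V_0)$ times a finite group. In case 2), $\Gamma$ is a compact Lie group \cite{FY}, and we apply the theorem of Mendes \cite[Theorem A]{Me}: \emph{for an orthogonal representation of a compact group, every element of the identity component of the isometry group of the orbit space lifts to an isometry of the representation space.}

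Choose $\tau_q\in O(V)$ carrying $\F_q$ to its model $\mathcal G$. By Proposition \ref{crit}~a), $\tau_q\circ\Phi_q$ induces an isometry $\theta_q:V/\F_p\to V/\mathcal G$. As functions on $V/\mathcal G$ we have $\rho^q\circ\tau_q^{-1}=\rho\circ\theta_q^{-1}$. Suppose that $q$ and $q'$ have the same model, and that $\theta_{q'}\theta_q^{-1}$ lies in the identity component of $\Gamma$. Then a lift of this isometry shows that $\rho^q$ and $\rho^{q'}$ lie in one $O(V)$-orbit. So only countably many orbits occur.
\end{proof}

Case 3) covers, among others, the Clifford foliations of \cite{Ra2}.

\begin{teo}[slice theorem]\label{slice}
Let $\F$ be a transnormal system on $M$ and let $p\in M$. The following are equivalent.
\begin{enumerate}
\item[a)] The transverse curvature is bounded on the regular points near $p$.
\item[b)] $\F_p$ is an isoparametric foliation.
\item[c)] Near $p$, $\F$ is a singular Riemannian foliation, diffeomorphic to the product of $P$ with an isoparametric foliation, and its local quotient is a Riemannian orbifold.
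\end{enumerate}
These conditions hold at every point if $\dim M-k\le2$.
\end{teo}

\begin{proof}
The last paragraph of the proof of Theorem \ref{sections} shows that a) implies b).

Assume b). By Propositions \ref{cases} and \ref{crit}, $\F$ is diffeomorphic near $p$ to $P\times\F_p$. Since $\F_p$ satisfies axiom 2), so does $\F$ in a neighborhood of $p$. A singular Riemannian foliation whose infinitesimal foliation at $p$ is polar has a Riemannian orbifold as local quotient at $p$ \cite[Theorem 1.4]{LT}. This gives c). Clearly c) implies a).

If $\dim M-k\le2$, then the horizontal distribution of $\F_p$ has rank at most two. It contains the radial field and is invariant under its flow, so it is integrable. Thus $\F_p$ is polar, and b) holds.
\end{proof}

\begin{teo}\label{closed}
Let $\F$ be a transnormal system with closed embedded leaves. Then $\F$ is a singular Riemannian foliation if its slice systems are homogeneous, or if $k\le4$, or if $\dim M\le7$.
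\end{teo}

\begin{proof}
The slice systems have compact leaves. If they are homogeneous, then they are given by closed groups, and Propositions \ref{cases} and \ref{crit} apply.

For $k\le4$ we use induction on $k$. At a point leaf, axiom 2) requires nothing. If $\dim P\ge1$, then the leaves of each $\F_q$ have dimension at most $k-1\le3$. By induction $\F_q$ is a singular Riemannian foliation. By a theorem of Radeschi \cite{Ra1}, a singular Riemannian foliation of a round sphere with leaves of dimension at most three is homogeneous. So case 2) of Proposition \ref{cases} applies at $p$.

If $\dim M\le7$, then either $k\le4$ or $\dim M-k\le2$. In the second case we apply Theorem \ref{slice}.
\end{proof}

\begin{obs}\label{open}
The bound on the degrees in Proposition \ref{finite} is used only in Lemma \ref{unstable}. If that lemma holds in all degrees, then by Proposition \ref{crit} every transnormal system with closed embedded leaves is a singular Riemannian foliation. We have not been able to prove or disprove it in that generality. The families that occur in the lemma are the $(0,0)$-eigenfamilies studied by Riedler \cite{Ri}; compare his Question 3.6.
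\end{obs}

\section{Examples}

\begin{ex}\label{twist}
We construct a system that satisfies the conditions of Theorem \ref{slice}, but whose slice systems are not preserved by normal parallel transport. So the proof of Theorem \ref{sections} does not extend to that theorem.

Let $V=\R^2\oplus\R^2$, let $\mathcal G$ be the foliation by products of concentric circles, and put $K(x,y)=(-y,x)$. On $M=\R\times\{|v|<1\}$ take the leaves
\[\{(t,e^{tK}v):t\in\R,\ v\in N\},\qquad N\in\mathcal G,\]
and the metric whose Hamiltonian is given by
\[2E=\alpha^2+|w|^2-\langle Kv,w\rangle^2=|w|^2+\mu\,(\alpha-\langle Kv,w\rangle),\qquad\mu=\alpha+\langle Kv,w\rangle .\]

The functions $|w|^2$, $\alpha$ and $\langle Kv,w\rangle$ Poisson commute, and $\mu=0$ on $\Hh$. So each geodesic starting in $\Hh$ is obtained by composing the flows of $|w|^2$ and $\mu$. Both flows preserve $\Hh$, so the partition is transnormal. Its transverse metric is flat.

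Along $P=\R\times\{0\}$ the metric agrees with the Euclidean one to first order, and the normal exponential map is the identity. So normal parallel transport is the identity of $V$. But the slice system at $t$ is $e^{tK}\mathcal G$, which differs from $\mathcal G$ for small $t\ne0$. In particular this system has no sections.
\end{ex}

\begin{ex}
The inequality $\langle m(f),m(h)\rangle\ge0$ used in Lemma \ref{unstable} fails already for two different cubics. So higher degrees need a different argument.

On $\C^n\oplus\C^n\oplus\C^2$, with coordinates $(u,u',y)$, put $p_1=\sum u_j^2$, $p_2=\sum u_j'^2$ and
\[f=p_1y_1+p_2y_2,\qquad h=p_1\bar y_2-p_2\bar y_1 .\]
Both are harmonic, and all complex bilinear products of their gradients vanish. So every polynomial in $f$ and $h$ is harmonic.

Scale $f$ and $h$ to norm one, and let $J$ be the complex structure. Up to a common sign, $m(f)$ and $m(h)$ both equal $J/(6n)$ on $\C^n\oplus\C^n$. On $\C^2$ they equal $J/12$ and $-J/12$ respectively. Hence
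\[\langle m(f),m(h)\rangle=\frac1{9n}-\frac1{36},\]
which is negative for $n>4$. The conclusion of the lemma still holds for this pair, as one sees by scaling $u$ and $u'$.
\end{ex}

\end{document}
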